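\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rtheorem}{Main Theorem}
\newtheorem*{utheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\PG{\mathrm{PG}}
\def\Aut{\mathrm{Aut}}
\def\PGammaL{\mathrm{P}\Gamma\mathrm{L}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\F{\mathbb{F}}

\title{The isomorphism problem for linear representations of arbitrary point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $q>2$, we determine exactly the point sets $\K$ of $\PG(n,q)$ for which every isomorphism from $T_n^*(\K)$ to a linear representation is induced by a collineation. Earlier theorems required $\K$ to contain a frame and to avoid certain plane sections. We also prove that a spanning indecomposable set is determined up to $\PGammaL$-equivalence by its linear representation if $n\leq 2q-3$, and that this fails for every $n\geq 6q-2$.

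Finally, we classify the spanning sets whose incidence graphs admit an isomorphism interchanging points and lines.
\end{abstract}

\section{Introduction}

One would like to know how much of a projective space can be recovered from a geometry embedded in it. We consider the following form of this problem, studied by Cara, Rottey and Van de Voorde \cite{CRV}.

\begin{itemize}
\item[(Q)] For which point sets $\K$ is every isomorphism from $T_n^*(\K)$ to a linear representation $T_n^*(\K')$ induced by a collineation of the ambient space?
\end{itemize}

\begin{definition}
Let $\K$ be a non-empty subset of a hyperplane $H_\infty$ of $\PG(n+1,q)$. The points of the \emph{linear representation} $T_n^*(\K)$ are the points outside $H_\infty$, and its lines are the lines meeting $H_\infty$ in exactly one point, which belongs to $\K$. An isomorphism induced by a collineation is called \emph{geometric}.
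\end{definition}

Throughout, $q>2$ is a power of the prime $p$, and $\F=\F_q$. We identify the affine points with $V=\F^{n+1}$, and $H_\infty$ with $\PG(V)$. Let $C\subseteq V$ be the union of the $1$-spaces in $\K$, so that the lines of $T_n^*(\K)$ are the sets $x+\F u$ with $0\neq u\in C$. An isomorphism $f$ is geometric if and only if $f-f(0)$ is semilinear. We write $\K\cong\K'$ for $\PGammaL$-equivalence.

Our answer to (Q) uses two notions. First, $\K$ is \emph{indecomposable} if it is not the union of two non-empty sets with disjoint spans. Every set has a unique partition into indecomposable \emph{components} with independent spans \cite[Chapter 4]{Oxley}. The second notion is the following.

\begin{definition}
Let $Q:V\to V$ be a map whose coordinates are quadratic forms, and suppose that $B(x,y)=Q(x+y)-Q(x)-Q(y)$ is not identically zero. We call $Q$ a \emph{shear} of $\K$ if
\begin{itemize}
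\item[(S1)] $Q$ takes its values in a subspace $W$ such that $Q(x+w)=Q(x)$ for all $x\in V$, $w\in W$;
\item[(S2)] $Q(u)=0$ and $u+B(x,u)\in C$ for all $u\in C$, $x\in V$.
\end{itemize}
\end{definition}

For instance, $(x,y,z)\mapsto(0,0,xy)$ is a shear of the line pair $xy=0$ in $\PG(2,q)$. The next theorem is proved in Section \ref{sec4}.

\begin{rtheorem}
Let $q>2$ and $n\geq1$. Every isomorphism from $T_n^*(\K)$ to a linear representation $T_n^*(\K')$ is geometric if and only if $\K$ spans $H_\infty$, has no shear, and satisfies the following:
\begin{itemize}
\item[(a)] if $q>3$ is prime, then $\K\setminus\{P\}$ spans $H_\infty$ for every $P\in\K$;
\item[(b)] if $q$ is not prime, then $\K$ is indecomposable;
\item[(c)] if $q$ is not prime and $q\neq4$, then $\K$ lies in no proper subgeometry of $H_\infty$.
\end{itemize}
\end{rtheorem}

The main theorem of \cite{CRV} gives a sufficient condition. It assumes that $\K$ contains a frame, lies in no proper subgeometry, and has \emph{Property~$(*)$}: no plane meets $\K$ in exactly two lines, or in exactly two lines with their common point removed. That paper also shows, by examples which include the line pair above, that these hypotheses cannot simply be omitted, and that Property $(*)$ is not necessary. De Winter, Rottey and Van de Voorde \cite{DRV} described the isomorphisms for sets that contain a frame and lie in a proper subgeometry; such sets have Property $(*)$. For $n=1$, the corresponding question for collinearity graphs was recently studied by Muzychuk, Ponomarenko and Yip \cite{MPY}. Over the real numbers, Artstein-Avidan and Slomka \cite{AS} showed that maps preserving the lines in a spanning set of directions have a restricted polynomial form. Their two-dimensional result is our starting point in Section \ref{sec2}. In Section \ref{sec3} we derive from it the structure of an arbitrary isomorphism.

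Even if non-geometric isomorphisms exist, one may hope that $T_n^*(\K)$ determines $\K$. Corollary \ref{components} reduces this problem to spanning indecomposable sets. In Section \ref{sec5} we show that the answer depends on the dimension (Theorems \ref{small} and \ref{large}).

\begin{utheorem}
Let $q>2$. For spanning indecomposable sets in $\PG(n,q)$, the implication $T_n^*(\K)\cong T_n^*(\K')\Rightarrow\K\cong\K'$ is true if $n\leq 2q-3$ and false if $n\geq 6q-2$.
\end{utheorem}

Thus the first dimension in which the implication fails is linear in $q$. We do not determine it exactly, and the range $2q-2\leq n\leq 6q-3$ remains open.

Lastly, let $\Gamma_{n,q}(\K)$ be the incidence graph of $T_n^*(\K)$. When $|\K|=q$, an isomorphism of such graphs may interchange points and lines. In \cite{CRV} this is excluded by a condition on tangent lines, and an example with $n=2$ and $q$ even is given. In Section \ref{sec6} we find all spanning sets for which it happens.

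\section{The image of a plane}\label{sec2}

In this section and the next, $\K$ spans $H_\infty$ and $f$ is an isomorphism from $T_n^*(\K)$ to $T_n^*(\K')$. Then $\K'$ spans $H_\infty$ as well, because the connected components of $T_n^*(\K)$ are the cosets of $\langle C\rangle$. We write $C'$ for the union of the $1$-spaces in $\K'$, and $\Delta_uf(x)=f(x+u)-f(x)$. We call $f$ \emph{additive} if $f-f(0)$ is additive.

The first lemma is due to Artstein-Avidan and Slomka \cite{AS}, who note that it holds over every field other than $\F_2$. We include a short proof.

\begin{lemma}\label{grid}
Let $u,w\in C$ be independent and let $x\in V$. Put $b=\Delta_uf(x)$, $c=\Delta_wf(x)$ and $d'=\Delta_u\Delta_wf(x)$. There are permutations $\alpha,\beta$ of $\F$, fixing $0$ and $1$, such that
\[f(x+su+tw)=f(x)+\alpha(s)b+\beta(t)c+\alpha(s)\beta(t)d'\qquad(s,t\in\F).\]
Either $d'=0$, or $b,c,d'$ are independent.
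\end{lemma}
\begin{proof}
Assume $x=f(x)=0$, and define $\alpha,\beta$ by $f(su)=\alpha(s)b$ and $f(tw)=\beta(t)c$. The lines $R_t=f(tw+\F u)$ are pairwise disjoint, and so are the lines $M_s=f(su+\F w)$. If $R_0$ and $R_1$ are parallel, all these lines lie in the plane $\langle b,c\rangle$, where disjoint lines are parallel. The formula then holds with $d'=0$.

Otherwise $R_0$ and $R_1$ are skew. Put $b'=b+d'$. Then $b,b',c$ are independent, and $f(su+w)=c+\gamma(s)b'$ with $\gamma(0)=0$, $\gamma(1)=1$. The line $M_s$ joins this point to $\alpha(s)b$, so its only point with $c$-coordinate $0$ lies on $R_0$. For $t\neq0$, the $c$-coordinate therefore omits a value on the line $R_t$, and hence is constant on it. This gives
\[f(su+tw)=\beta(t)c+(1-\beta(t))\alpha(s)b+\beta(t)\gamma(s)b'.\]
For fixed $t\neq0,1$ these points are collinear, which forces $\gamma=\alpha$.
\end{proof}

\begin{definition}
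The plane $x+\langle u,w\rangle$ is \emph{flat} (for $f$) if $d'=0$, and \emph{twisted} otherwise.
\end{definition}

The image of a flat plane is a plane. The image of a twisted plane is a hyperbolic paraboloid, which contains only two lines through each of its points, since $q>2$. So a plane with at least three directions in $\K$ is flat. If it has at least $q$ directions in $\K$, then $f$ maps $q$ of its parallel classes to parallel classes, and hence the remaining class too. By the fundamental theorem of affine geometry, $f$ is semi-affine on such a plane.

\begin{lemma}\label{solid}
Suppose that the plane in Lemma \ref{grid} is twisted. Then $\alpha=\beta$ is an automorphism $\sigma$ of $\F$. Moreover, there is a vector $d\notin\langle u,w\rangle$ such that $u+\F d\subseteq C$, $w+\F d\subseteq C$ and
\[f(x+su+tw+zd)=f(x)+s^\sigma b+t^\sigma c+(z+st)^\sigma d'\qquad(s,t,z\in\F).\]
\end{lemma}
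\begin{proof}
Assume $x=f(x)=0$ and put $d=f^{-1}(d')$. By Lemma \ref{grid}, $C'$ contains $b+\F d'$ and $c+\F d'$. The preceding observation, applied to $f^{-1}$, shows that
\[\Pi_t=f^{-1}\big(\beta(t)c+\langle b,d'\rangle\big)\quad\text{and}\quad\Sigma=f^{-1}\big(\langle c,d'\rangle\big)\]
are planes on which $f$ is semi-affine. We have $\Pi_0=\langle u,d\rangle$ and $\Sigma=\langle w,d\rangle$. These planes are distinct, so $u,w,d$ are independent. Comparing $f$ on their common line $\F d$ shows that $\alpha=\beta$ is a field automorphism $\sigma$. It also follows that $u+\F d$ and $w+\F d$ lie in $C$.

The plane $\Pi_t$ contains the line $tw+\F u$ and meets $\Sigma$ in a line, so it lies in $\langle u,w,d\rangle$. The planes $\Pi_t$ are pairwise disjoint, whence $\Pi_t=tw+\langle u,d\rangle$. We know $f$ on the lines $tw+\F u$ and $tw+\F d$, and this determines the semi-affine map $f|_{\Pi_t}$ as stated.
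\end{proof}

The next lemma should be compared with the result of \cite{AS} for a frame of directions.

\begin{lemma}\label{lines}
Let $0\neq u\in C$ and suppose that $\K\setminus\{\langle u\rangle\}$ spans $H_\infty$. There is an additive permutation $\alpha_u$ of $\F$ such that $f(x+su)=f(x)+\alpha_u(s)\Delta_uf(x)$ for all $x\in V$, $s\in\F$.
\end{lemma}
\begin{proof}
Call a bijection between two lines of $T_n^*(\K)$ \emph{admissible} if $f$ transports it to an affine map between their images. By Lemma \ref{grid}, the translation by any $w\in C\setminus\F u$ is admissible on every line with direction $u$. These vectors $w$ generate $V$, so the same holds for all translations.

In particular, the translations by $\F u$ induce a group of $q$ affine permutations of the line $f(x+\F u)$. The only subgroup of order $q$ of $\mathrm{AGL}(1,q)$ is its translation group, so $s\mapsto f(x+su)-f(x)$ is additive. Since affine maps preserve ratios, the resulting $\alpha_u$ does not depend on $x$.
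\end{proof}

\begin{lemma}\label{star}
The automorphisms of $T_n^*(\K)$ that fix every vector of $C$ form a $p$-group.
\end{lemma}
\begin{proof}
Suppose that an automorphism $\theta$ fixes $x+C$ pointwise, and let $u,w\in C$ be independent. If the plane $x+\langle u,w\rangle$ is flat for $\theta$, it is fixed pointwise. If it is twisted, Lemma \ref{solid} applies with $b=u$, $c=w$ and $\sigma=1$, and $d'=d$ because $x+u+d$ is fixed. So $\theta$ acts on $x+\langle u,w,d\rangle$ as $(s,t,z)\mapsto(s,t,z+st)$, which has order $p$. Hence $\theta^p$ fixes $x+C+C$ pointwise.

By induction, if $\theta$ fixes $C$ pointwise, then $\theta^{p^i}$ fixes all sums of $i+1$ vectors of $C$. Thus $\theta^{p^n}=1$.
\end{proof}

\section{The isomorphisms between linear representations}\label{sec3}

For a subset $\K_i$ of $\K$, we write $C_i$ for the union of its $1$-spaces, $V_i=\langle C_i\rangle$, and $T^*(\K_i)$ for the linear representation of $\K_i$ with point set $V_i$. We assume in this section that $f(0)=0$.

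\begin{lemma}\label{split}
Let $\K=\K_1\cup\K_2$ be a partition such that no twisted plane has one direction in $\K_1$ and one in $\K_2$. Then $f(x_1+x_2)=f(x_1)+f(x_2)$ for all $x_i\in V_i$. Moreover, there is a partition $\K'=\K_1'\cup\K_2'$ such that $f$ restricts to isomorphisms $T^*(\K_i)\to T^*(\K_i')$. In particular, $f(V_i)$ is a subspace.
\end{lemma}
\begin{proof}
For $u\in C_1$ the map $\Delta_uf$ is invariant under translation by $V_2$, and similarly with the indices interchanged. This gives the first claim.

Put $\K_i'(x)=\{\langle\Delta_uf(x)\rangle\mid 0\neq u\in C_i\}$. The sets $\K_1'(x)$ and $\K_2'(x)$ are complementary in $\K'$. The first is unchanged when $x$ is translated by $V_2$, and the second when $x$ is translated by $V_1$. So neither depends on $x$, and $f$ maps the lines with direction in $\K_i$ onto those with direction in $\K_i'$. Passing to connected components completes the proof.
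\end{proof}

\begin{corollary}\label{components}
Let $\K_1,\ldots,\K_r$ be the components of $\K$. The components of $\K'$ can be numbered $\K_1',\ldots,\K_r'$ so that $f$ is the direct sum of isomorphisms $T^*(\K_i)\to T^*(\K_i')$.
\end{corollary}
\begin{proof}
Three collinear points of $\K$ lie in one component. So in Lemma \ref{solid}, the spans of the components of $\langle u\rangle$ and $\langle w\rangle$ both contain $d$, and these components coincide. By Lemma \ref{split}, $f(\sum x_i)=\sum f(x_i)$ for $x_i\in V_i$, and $V$ is the direct sum of the subspaces $f(V_i)$. Hence each $\K_i'$ is a union of components of $\K'$. The same argument for $f^{-1}$ shows that it is a single component.
\end{proof}

We first treat additive isomorphisms. For sets containing a frame, the following description goes back to \cite{DRV}.

\begin{lemma}\label{additive}
Let $\K$ be indecomposable and $f$ additive. There are bases $(e_i)$, $(e_i')$ of $V$ and an additive permutation $\alpha$ of $\F$, with $\alpha(1)=1$, such that $f(\sum x_ie_i)=\sum\alpha(x_i)e_i'$. Furthermore $\K\cong\K'$, and if $\K$ lies in no proper subgeometry, then $\alpha\in\Aut(\F)$.
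\end{lemma}
\begin{proof}
Choose a basis $(e_i)$ in $C$ and a representative $u$ of each point of $\K$. Join $e_i$ to $u$ if the $i$-th coordinate of $u$ is non-zero. This bipartite graph is connected, since $\K$ is indecomposable. After rescaling, we may assume that the coordinates on the edges of a spanning tree equal $1$.

The vectors $e_i'=f(e_i)$ form a basis. Write $f(se_i)=\alpha_i(s)e_i'$ and $f(su)=\alpha_u(s)f(u)$. If $u=\sum c_ie_i$, then $\alpha_i(sc_i)=\alpha_u(s)\alpha_i(c_i)$. The edges of the tree show that all $\alpha_i$ and $\alpha_u$ equal one map $\alpha$.

The elements $c$ with $\alpha(sc)=\alpha(s)\alpha(c)$ for all $s$ form a subfield $\F_0$, which contains all coordinates of all representatives. On $\F_0$, the map $\alpha$ agrees with some $\sigma\in\Aut(\F)$. So $\sum x_ie_i\mapsto\sum x_i^\sigma e_i'$ maps $\K$ onto $\K'$. If $\K$ lies in no proper subgeometry, then $\F_0=\F$.
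\end{proof}

If $\K$ is indecomposable and $|\K|>1$, then Lemma \ref{lines} applies to every non-zero $u\in C$. We now show that one twisted plane determines all the maps $\alpha_u$.

\begin{theorem}\label{dichotomy}
Let $\K$ be indecomposable with $|\K|>1$. If no plane is twisted, then $f$ is additive. Otherwise there is one $\sigma\in\Aut(\F)$ such that
\[f(x+su)=f(x)+s^\sigma\Delta_uf(x)\qquad(x\in V,\ u\in C,\ s\in\F).\]
\end{theorem}
\begin{proof}
If no plane is twisted, then $\Delta_u\Delta_wf=0$ for all $u,w\in C$, using Lemma \ref{lines} when $u,w$ are dependent. So $f$ is additive.

For $\sigma\in\Aut(\F)$, let $\K_\sigma$ be the set of points $\langle u\rangle\in\K$ with $\alpha_u=\sigma$; this does not depend on the choice of $u$. Let $\K_*$ consist of the remaining points. By Lemma \ref{solid}, the two directions of a twisted plane lie in the same set $\K_\sigma$. Hence Lemma \ref{split} applies to each class $\K_i$, $i\in\Aut(\F)\cup\{*\}$, and its complement. Also, $f$ is additive on $V_*$. It suffices to prove that the sum of the spaces $V_i$ is direct, for then only one class is non-empty.

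Put $V^i=\sum_{j\neq i}V_j$ and $Y_i=V_i\cap V^i$. By Lemma \ref{split}, $f(Y_i)$ is a subspace. For $y\in Y_i$, $x_1\in V_i$ and $x_2\in V^i$ we have
\[f(x_1+x_2+y)=f(x_1+y)+f(x_2)=f(x_1)+f(y)+f(x_2)=f(x_1+x_2)+f(y).\]
So $f$ is additive on $Y=\sum Y_i$. Let $\Theta$ be the group generated by the automorphisms
\begin{equation}\label{mr}
m_\lambda:x\mapsto\lambda x,\qquad r_\lambda:x\mapsto f^{-1}(\lambda f(x))\qquad(\lambda\in\F^*).
\end{equation}
It stabilises every line of $T_n^*(\K)$ through $0$ and acts on each geometry $T^*(\K_i)$. Both $Y$ and $V_*$ are $\F_p\Theta$-modules, and the $Y_i$ are submodules. Say that a composition factor of one of these modules has \emph{type} $\sigma$ if $r_{\lambda^\sigma}$ and $m_\lambda$ act equally on it for all $\lambda$. It has at most one type, because $m_\lambda-m_\mu$ is invertible for $\lambda\neq\mu$.

The subgroup of $\Theta$ fixing $C_\sigma$ pointwise is normal and contains all $m_\lambda^{-1}r_{\lambda^\sigma}$. By Lemma \ref{star} it induces a $p$-group on $V_\sigma$, so it acts trivially on each composition factor of $Y_\sigma$. These factors therefore have type $\sigma$. On the other hand, $V_*$ is a sum of simple modules $\F u$ with $u\in C_*$. None of these has a type, since type $\sigma$ would mean $\alpha_u=\sigma$. Thus no composition factor of $Y_*$ has a type.

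No two of the modules $Y_i$ share a composition factor, so their sum is direct. If $\sum x_i=0$ with $x_i\in V_i$, then $x_i\in Y_i$, and hence all $x_i$ vanish.
\end{proof}

In the second case we can compose $f$ with a semilinear map to obtain $\sigma=1$. We then call $f$ \emph{normalised}: it fixes $0$ and is affine on every line of $T_n^*(\K)$.

\section{Non-geometric isomorphisms}\label{sec4}

Let $G=\Aut(T_n^*(\K))$, let $\T$ be the translation group of $V$, and let $O_p(G)$ be the largest normal $p$-subgroup of $G$. An isomorphism $f$ is additive if and only if $f^{-1}\T f=\T$.

\begin{lemma}\label{shear}
If $Q$ is a shear of $\K$, then $\phi:x\mapsto x+Q(x)$ is a non-additive automorphism of $T_n^*(\K)$.
\end{lemma}
\begin{proof}
By (S1), $\phi$ has the inverse $x\mapsto x-Q(x)$. By (S2), $\phi(x+tu)=\phi(x)+t(u+B(x,u))$ for $u\in C$, so $\phi$ preserves the lines. It is not additive because $B\neq0$.
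\end{proof}

To prove a converse, we use the Baer--Suzuki theorem \cite[Theorem 3.8.2]{Gor}: if $\tau$ is an element of a finite group $G$ and $\langle\tau,g^{-1}\tau g\rangle$ is a $p$-group for all $g\in G$, then $\tau\in O_p(G)$.

\begin{lemma}\label{Op}
Let $\K$ be spanning and indecomposable, with $|\K|>1$. Then $O_p(G)$ contains $f^{-1}\T f$ for every isomorphism $f:T_n^*(\K)\to T_n^*(\K')$. In particular, it contains $\T$.
\end{lemma}
\begin{proof}
Let $0\neq u\in C$ and $g\in G$. Let $\T_u$ be the group of translations by $\F u$, and put $H=\langle\T_u,g^{-1}\T_ug\rangle$. Given $x\in V$, choose $w\in C$ with $g(x+w)=g(x)+u$.

If $w\in\F u$, or if the plane $x+\langle u,w\rangle$ is flat for $g$, then $g$ is additive on $x+\langle u,w\rangle$ by Lemmas \ref{grid} and \ref{lines}. So $H$ stabilises this line or plane and acts on it by translations. Otherwise Lemma \ref{solid} shows that $H$ stabilises $x+\langle u,w,d\rangle$, and that its generators act there as
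\[(s,t,z)\mapsto(s+k,t,z)\quad\text{and}\quad(s,t,z)\mapsto(s,t+k,z-sk)\qquad(k\in\F).\]
These unitriangular maps generate a $p$-group. Thus $V$ is covered by invariant sets on which $H$ induces $p$-groups, and $H$ is a $p$-group. The Baer--Suzuki theorem gives $\T_u\leq O_p(G)$, whence $\T\leq O_p(G)$. By Corollary \ref{components}, the same holds for $\K'$, and conjugation by $f$ finishes the proof.
\end{proof}

The next proof uses the correspondence between abelian regular affine groups and commutative algebras, due to Caranti, Dalla Volta and Sala \cite{CDS}.

\begin{theorem}\label{exists}
Let $\K$ be spanning and indecomposable, with $|\K|>1$. If there is a non-additive isomorphism $f:T_n^*(\K)\to T_n^*(\K')$, then $\K$ has a shear.
\end{theorem}
\begin{proof}
We first arrange that $f^{-1}\T f$ normalises $\T$. Let $N$ be the normaliser of $\T$ in $O_p(G)$. If $N=O_p(G)$, this follows from Lemma \ref{Op}. Otherwise some element of the $p$-group $O_p(G)$ normalises $N$ without lying in $N$, and we replace $f$ by this non-additive automorphism. By Theorem \ref{dichotomy}, we may also assume that $f$ is normalised.

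Define a commutative group operation $*$ and a product on $V$ by
\[x*y=f^{-1}(f(x)+f(y))=x+y+xy.\]
The map $y\mapsto x*y$ lies in $f^{-1}\T f$, so it is additive. It is also affine on every line of $T_n^*(\K)$, and hence affine on $V$. Therefore the product $xy$ is symmetric and $\F$-bilinear. It is associative because $*$ is, and non-zero because $f$ is not additive. Since $(V,*)$ has exponent $p$, multiplication by any $x$ has $p$-th power zero. So $V$ is a nilpotent algebra.

For $u\in C$ we have $u*u=2u$, that is, $u^2=0$. The automorphism $y\mapsto x*y$ maps $\F u$ to $x+\F(u+xu)$. Hence
\begin{equation}\label{perm}
u\mapsto u+xu\ \text{ permutes } C,\quad\text{for every } x\in V.
\end{equation}

Let $k\geq2$ be maximal with $V^k\neq0$. Choose a product $a$ of $k-2$ elements of $V$ with $aV^2\neq0$, taking $a=1$ if $k=2$. Then $aV^3=0$. Fix $\lambda\in\F\setminus\{0,1\}$. The map $r_\lambda$ of \eqref{mr} is an automorphism of $(V,*)$, and $r_\lambda(u)=\lambda u$ for $u\in C$. As $C$ generates $(V,*)$, we get $r_\lambda(x)\equiv\lambda x\pmod{V^2}$ for all $x$. Put
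\[B(x,y)=axy,\qquad Q(x)=\frac{a\,(r_\lambda(x)-\lambda x)}{\lambda^2-\lambda}.\]
For $u\in C$,
\[r_\lambda(x*u)-\lambda(x*u)=(r_\lambda(x)-\lambda x)+\lambda(r_\lambda(x)-x)u,\]
and so $Q(x*u)=Q(x)+B(x,u)$. Now $x*u=x+v$ with $v=u+xu$, and $B(x,v)=B(x,u)$. By \eqref{perm} we conclude that
\begin{equation}\label{quad}
Q(x+v)=Q(x)+B(x,v)\qquad(x\in V,\ v\in C).
\end{equation}
For a basis $(e_i)$ in $C$, this yields $Q(\sum x_ie_i)=\sum_{i<j}x_ix_jB(e_i,e_j)$. Since $B(e_i,e_i)=0$, the map $Q$ is quadratic with polar map $B\neq0$. Condition (S2) follows from \eqref{quad} with $x=0$, and from \eqref{perm} applied to $ax$.

Let $W$ be spanned by the vectors $y=B(x,v)$ with $x\in V$, $v\in C$. Then $Q(V)\subseteq W$ and $B(V,W)=0$. For each such $y$ we have $y+v\in C$, so $0=Q(y+v)=Q(y)$. Hence $Q$ vanishes on $W$, and (S1) holds.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\K$ satisfies the conditions, and let $f$ be an isomorphism with $f(0)=0$. A shear of a component extends to a shear of $\K$, by composing it with the projection onto the span of that component. So by Theorem \ref{exists}, $f$ is additive on the span of each component with more than one point. By (a) and (b), one-point components occur only for $q=3$, and every permutation of $\F_3$ is affine. Thus $f$ is additive by Corollary \ref{components}.

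If $q$ is prime, $f$ is linear. Otherwise Lemma \ref{additive} applies, and $\alpha$ is a field automorphism. For $q\neq4$ this follows from (c), and for $q=4$ it holds for every additive permutation fixing $1$. So $f$ is semilinear.

Conversely, we give a non-geometric isomorphism whenever a condition fails. For shears, this is Lemma \ref{shear}. If $\K$ does not span, translate one coset of $\langle C\rangle$ by a non-zero vector of $C$ and fix all other points. This non-trivial automorphism fixes more than half of $V$, so it is not additive. From now on, let $\K$ span $H_\infty$.

If (a) fails, then $V=\F e\oplus U$ and $C\subseteq\F e\cup U$ for some $e\in C$. Apply a transposition of $\F$ to the $e$-coordinate.

If (b) fails, then $V=V_1\oplus V_2$ with $V_1,V_2\neq0$ and $C\subseteq V_1\cup V_2$. Apply the Frobenius map to the coordinates in $V_1$ only. This maps $T_n^*(\K)$ onto a linear representation, but is not semilinear.

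If (c) fails, then $\K$ has coordinates in a subfield of order $q_0$, where $q=q_0^t$ and $t>1$. Every $\F_{q_0}$-linear permutation of $\F$, applied to all coordinates, is an automorphism. There are at least $(q-1)(q-q_0)$ such permutations, and only $(q-1)t$ of them are semilinear over $\F$. Since $q\neq4$, we have $q-q_0>t$.
\end{proof}

The absence of shears is often easy to verify. As a set containing a frame is indecomposable, case (i) below contains the main theorem of \cite{CRV}.

\begin{corollary}
Let $n\geq1$, and let $\K$ be spanning and indecomposable. If $q\neq4$, suppose that $\K$ lies in no proper subgeometry. Then $\Aut(T_n^*(\K))=\PGammaL(n+2,q)_\K$ if and only if $\K$ has no shear. There is no shear if one of the following holds:
\begin{itemize}
\item[(i)] $\K$ has Property $(*)$;
\item[(ii)] $\K$ lies on no quadratic cone;
\item[(iii)] $\PGammaL(n+1,q)_\K$ stabilises no non-empty proper subspace of $H_\infty$.
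\end{itemize}
\end{corollary}
\begin{proof}
The equivalence follows from the Main Theorem and Lemma \ref{shear}. Let $Q$ be a shear, and choose $u,w\in C$ with $d=B(u,w)\neq0$. Then $Q(su+tw+zd)=st\,d$, so $u,w,d$ are independent. By (S2), the plane $\langle u,w,d\rangle$ meets $\K$ in the lines $\langle u,d\rangle$ and $\langle w,d\rangle$, possibly without $\langle d\rangle$. So (i) fails. A non-zero coordinate of $Q$ defines a cone containing $\K$ whose vertex contains $W$, so (ii) fails.

Finally, $\T$ is not normal in $G$, so $\T<O_p(G)$. As $\T$ is its own centraliser, the centre of $O_p(G)$ is a non-trivial proper subgroup of $\T$. It is normalised by all semilinear maps in $G$, including the scalars. Hence (iii) fails.
\end{proof}

For example, the hyperbolic quadrics $Q^+(n,q)$ with $n\geq3$ violate (i) but satisfy (iii).

\section{The isomorphism problem for linear representations}\label{sec5}

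A normalised isomorphism is a polynomial map, and one may try to replace it by its linear part. The identity $t^q=t$ interferes with this only when there are many variables.

\begin{lemma}\label{linearpart}
Let $D$ span an $\F$-space $U$ of dimension $m\leq2q-3$. Let $h:U\to V$ satisfy $h(0)=0$ and be affine on every line $x+\F u$ with $u\in D$. Then $h$ agrees on $D$ with a linear map.
\end{lemma}
\begin{proof}
With respect to a basis in $D$, the map $h$ is affine in each coordinate. So $h(x)=\sum_Ja_Jx^J$, where $J$ runs over the non-empty subsets of $\{1,\ldots,m\}$ and $x^J=\prod_{j\in J}x_j$. We show that $h$ agrees with its linear part at each $u\in D$. Restricting to the support of $u$ and rescaling, we may assume $u=(1,\ldots,1)$.

Put $a(I,j)=\sum_{J\supseteq I,\,|J|=j}a_J$. The coefficient of $x^I$ in $h(x+tu)$ is $\sum_ja(I,j)t^{j-|I|}$, and this is an affine function of $t$. Let $1\leq|I|\leq q-2$. Reduce modulo $t^q-t$ and take the coefficient of $t^{q-|I|}$. Since $m<2q-1$, we find $a(I,q)=0$.

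We claim that $a(\emptyset,q)=0$ too. This is clear if $m<q$. Otherwise choose a set $R$ of $m-q+1\leq q-2$ indices. It meets every $q$-set, so $\sum_{I\subseteq R}(-1)^{|I|}a(I,q)=0$, which proves the claim. Comparing coefficients of $t$ in $h(tu)=th(u)$ now gives $h(u)=a(\emptyset,1)+a(\emptyset,q)=a(\emptyset,1)$.
\end{proof}

\begin{theorem}\label{small}
Let $1\leq n\leq2q-3$, and let $\K$ be spanning and indecomposable. Then $T_n^*(\K)\cong T_n^*(\K')$ if and only if $\K\cong\K'$.
\end{theorem}
\begin{proof}
Let $f$ be an isomorphism. By Lemma \ref{additive} and Theorem \ref{dichotomy}, we may assume that $f$ is normalised. Let $Z$ be the centre of $O_p(G)$. Regular abelian groups are self-centralising, so $Z\leq\T\cap f^{-1}\T f$ by Lemma \ref{Op}.

The $p$-group of Lemma \ref{star} normalises $Z$, and hence centralises a non-trivial element of $Z$, say the translation by $z$. So this group fixes $z$. It contains the maps $m_\lambda^{-1}r_\lambda$, whence $f(\lambda z)=\lambda f(z)$. The translations by $\F z$ lie in $Z\leq f^{-1}\T f$, and therefore $f(x+\lambda z)=f(x)+\lambda f(z)$ for all $x$ and $\lambda$.

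Choose a linear map $L$ with $L(z)=f(z)$. Then $f-L$ factors through the $n$-dimensional space $V/\F z$, where Lemma \ref{linearpart} applies to the image of $C$. So $f$ agrees on $C$ with a linear map. This map sends $C$ onto the spanning set $C'$, so it is invertible and $\K\cong\K'$. The converse is clear.
\end{proof}

Our counterexamples follow the scheme by which Muzychuk \cite{Muz} and Somlai \cite{Som} constructed isomorphic but linearly inequivalent Cayley graphs on elementary abelian groups. There, a polynomial map moves cosets of hyperplanes, and a linear relation prevents any linear map from doing the same. Here the map must in addition send lines to lines, which calls for a different configuration.

\begin{theorem}\label{large}
For every $q>2$ and $n\geq6q-2$, there are spanning indecomposable sets $\K,\K'$ in $\PG(n,q)$ with $T_n^*(\K)\cong T_n^*(\K')$ and $\K\not\cong\K'$.
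\end{theorem}
\begin{proof}
Put $k=2q-1$. Let $V_0$ have basis $a_1,\ldots,a_k,b_1,\ldots,b_k,e$, with coordinates $x_1,\ldots,x_k,y_1,\ldots,y_k,z$. Write $V=V_0\oplus W$. Then $\dim W\geq k+1$, and we call the first $k+1$ coordinates of $W$ $w_0,\ldots,w_k$. Put $a=\sum_ja_j$ and $c_j=a_j+b_j+e$. Let $D$ be the set of the $3k+2$ vectors $u$ in the following table, each equipped with a linear form $\ell_u$ on $W$:
\[
\begin{array}{c|ccccc}
u&a&a_j&b_j&c_j&e\\\hline
\ell_u&-w_0&w_0-w_j&-w_j&w_j&-(w_1+\cdots+w_k)
\end{array}
\]
One checks directly that
\begin{equation}\label{gale}
\sum_{u\in D}\ell_u(w)\,u=0\qquad(w\in W).
\end{equation}
Define subspaces $U_u=\F u\oplus\ker\ell_u$. Put $U_u'=U_u$ for $u\neq a$, and $U_a'=\{ta+w\mid w\in W,\ \ell_a(w)=-t\}$. Let $\K$ and $\K'$ be given by
\[C=W\cup\bigcup_{u\in D}U_u,\qquad C'=W\cup\bigcup_{u\in D}U_u'.\]
Both sets span $H_\infty$. They are indecomposable, since each listed subspace lies in the span of a single component and meets $W$ non-trivially.

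\emph{The isomorphism.} Let $E$ be the elementary symmetric polynomial of degree $q$ in $x_1,\ldots,x_k$, and let $E_j=\partial E/\partial x_j$. By Lucas' theorem, $\binom{q-1+i}{i}$ is congruent modulo $p$ to $0$ for $0<i<q$, and to $1$ for $i=q$. This gives the polynomial identity
\[E(x_1+t,\ldots,x_k+t)=E(x_1,\ldots,x_k)+t^q.\]
Differentiating, we see that each $E_j$ is constant in the direction $a$, and that $\sum_jE_j=0$. Define $g:V_0\to W$ by the coordinates
\[g_0=E,\qquad g_j=\Big(x_j-z+\sum_{i\neq j}y_i\Big)E_j\quad(1\leq j\leq k),\]
all further coordinates being zero.

The function $E$ is affine in each direction $u\in D$; for $u=a$ this uses $t^q=t$. The first factor of $g_j$ is constant in the directions $c_1,\ldots,c_k$ and $a_i$ $(i\neq j)$. The factor $E_j$ is affine in those directions and constant in all other directions of $D$. Hence $g$ is affine on every line with direction in $D$.

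Moreover, $g_0-g_j$ does not involve $x_j$, the function $g_j$ is constant in the directions $b_j$ and $c_j$, and $g_1+\cdots+g_k$ does not involve $z$. Therefore
\[\ell_u(\Delta_ug)=0\quad(u\neq a),\qquad\ell_a(\Delta_ag)=-1.\]
It follows that the bijection $v+w\mapsto v+w+g(v)$, where $v\in V_0$ and $w\in W$, maps lines with direction in $U_u$ to lines with direction in $U_u'$. It preserves directions in $W$. As $|\K|=|\K'|$, it is an isomorphism.

\emph{Inequivalence.} No three vectors of $D$ are dependent. So a subspace contained in $C$ projects to a subspace of $V_0$ of dimension at most $1$. The maximal subspaces in $C$ are therefore $W$ and the $U_u$. Among them, only $W$ meets each of the others in a hyperplane, because the forms $\ell_u$ are not all proportional. The same holds for $C'$.

A semilinear bijection from $C$ to $C'$ would thus stabilise $W$. It would map $V_0$ to a complement $\{v+L(v)\mid v\in V_0\}$ of $W$, with $L:V_0\to W$ linear, which meets every $U_u'$ non-trivially. Then $\ell_u(L(u))=0$ for $u\neq a$ and $\ell_a(L(a))=-1$, so $\sum_u\ell_u(L(u))=-1$. But this sum is the trace of the map $v\mapsto\sum_u\ell_u(L(v))\,u$, which is zero by \eqref{gale}.
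\end{proof}

\begin{remark}
For $n=6q-2$, the set $\K$ contains a frame. Let $\varepsilon_0,\ldots,\varepsilon_k$ be the standard basis of $W$, with indices modulo $k+1$. Put $\tilde a=a+\varepsilon_1$, $\tilde b_j=b_j+\varepsilon_{j+1}$, and $\tilde u=u$ for the other $u\in D$. Then $\sum_u\ell_u(w)\tilde u=-\sum_{j=0}^kw_j\varepsilon_{j+1}$, so the vectors $\tilde u\in C$ form a basis of $V$. Taking $w_0\neq0,1$ and $w_1=\cdots=w_k=1$ gives a vector of $W$ with no zero coordinate in this basis. Since $\K$ also contains a line, it lies in no proper subgeometry. So without Property $(*)$, the hypotheses of \cite{CRV} do not even imply $\K\cong\K'$.
\end{remark}

\section{Isomorphisms between the incidence graphs}\label{sec6}

Let $n\geq1$ and let $\K,\K'$ span $H_\infty$. The incidence graphs are then connected. So an isomorphism between them is either an isomorphism of the geometries or a \emph{duality}, which interchanges points and lines.

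\begin{definition}
For a set $S$ of $n$ automorphisms of $\F$, put
\[\K_S=\big\{\langle(1,(a^\sigma)_{\sigma\in S})\rangle\mid a\in\F\big\}\subseteq\PG(n,q).\]
\end{definition}

These sets span $\PG(n,q)$, by the linear independence of characters. When $S$ consists of consecutive powers of the Frobenius map, $\Gamma_{n,q}(\K_S)$ is a linearized Wenger graph \cite{Cao}. The example in \cite{CRV} corresponds to $S=\{1,\ a\mapsto a^2\}$.

\begin{theorem}\label{dual}
There is a duality from $T_n^*(\K)$ to $T_n^*(\K')$ if and only if $\K\cong\K_S$ and $\K'\cong\K_{S^{-1}}$ for some set $S$ of $n$ automorphisms of $\F$.
\end{theorem}
\begin{proof}
The points of $T_n^*(\K_S)$ are the tuples $(t,(x_\sigma))$. Its lines are the sets $[a,(l_\sigma)]$ defined by $x_\sigma=l_\sigma+ta^\sigma$ for $\sigma\in S$. These equations are equivalent to $-l_\sigma^{\sigma^{-1}}=-x_\sigma^{\sigma^{-1}}+at^{\sigma^{-1}}$. Hence
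\begin{equation}\label{duality}
[a,(l_\sigma)]\mapsto\big(a,(-l_\sigma^{\sigma^{-1}})\big),\qquad(t,(x_\sigma))\mapsto\big[t,(-x_\sigma^{\sigma^{-1}})\big]
\end{equation}
is a duality onto $T_n^*(\K_{S^{-1}})$.

Conversely, let $\delta$ be a duality. Then $|\K|=|\K'|=q$, and $\delta$ identifies the two automorphism groups. We may assume that $\delta(0)=\F u'$ is a line through $0$.

The maps $y\mapsto\mu y+ru'$ act $2$-transitively on $\F u'$. So the stabiliser of $0$ in $G$ is $2$-transitive on the lines through $0$. By Corollary \ref{components} it permutes the components of $\K$, so $\K$ is indecomposable or a basis. For a basis, two non-collinear points of $T_n^*(\K)$ have at most two common neighbours. This is impossible, since $T_n^*(\K')$ has two disjoint lines with $q$ common transversals. Hence $\K$ is indecomposable, and by symmetry so is $\K'$. A twisted plane requires at least $2q$ points at infinity, by Lemma \ref{solid}. So by Theorem \ref{dichotomy}, all isomorphisms from either geometry to a linear representation are additive. In particular, they preserve parallelism.

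The $q$ parallel classes of $T_n^*(\K')$ therefore correspond to a $G$-invariant partition of $V$. Being invariant under translations and scalars, it consists of the cosets of a hyperplane $U$. Every line of $T_n^*(\K)$ meets each coset once. So we can write $V=\F\oplus U$ in such a way that $\delta^{-1}(au')=\F(1,\varphi(a))$, where $\varphi:\F\to U$ and $\varphi(0)=0$. The image of $\varphi$ spans $U$.

The translation by $ru'$ corresponds to an additive automorphism of $T_n^*(\K)$ which fixes $U$ pointwise and maps $(1,\varphi(a))$ to $(1,\varphi(a+r))$. Hence $\varphi(a+r)=\varphi(a)+\varphi(r)$.

The map $y\mapsto\mu y$ corresponds to an additive automorphism $\rho_\mu$ which stabilises each coset of $U$. It maps $(t,t\varphi(a))$ to $(t,t\varphi(\mu a))$, so it fixes $(t,0)$ and maps $t\varphi(a)\in U$ to $t\varphi(\mu a)$. Thus $\mu\mapsto\rho_\mu|_U$ is an $\F$-linear representation of $\F^*$, and it is diagonalisable. In a basis of eigenvectors, the coordinates of $\varphi$ satisfy $\varphi_i(\mu a)=\chi_i(\mu)\varphi_i(a)$ for characters $\chi_i$ of $\F^*$. Since the image of $\varphi$ spans $U$, we may rescale so that $\varphi_i(1)=1$, and the $\varphi_i$ are distinct. They are additive and multiplicative, so they form a set $S$ of $n$ automorphisms, and $\K\cong\K_S$.

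By \eqref{duality}, $T_n^*(\K')\cong T_n^*(\K_{S^{-1}})$. This isomorphism is additive, so Lemma \ref{additive} gives $\K'\cong\K_{S^{-1}}$.
\end{proof}

\begin{lemma}\label{translate}
We have $\K_S\cong\K_{S'}$ if and only if $S=\tau S'$ for some $\tau\in\Aut(\F)$.
\end{lemma}
\begin{proof}
The substitution $a\mapsto a^\tau$ proves one direction. For the other, note that $\K_S$ is invariant under the Frobenius map, so some linear map $M$ sends $\K_S$ to $\K_{S'}$. Through \eqref{duality}, $M$ induces an isomorphism of the duals, which preserves parallelism by the previous proof. So $M$ stabilises the hyperplane $t=0$.

Put $\varphi(a)=(a^\sigma)_{\sigma\in S}$, and define $\varphi'$ likewise for $S'$. Composing $M$ with a scalar and a map $(t,x)\mapsto(t,x+t\varphi'(r))$, we may assume that $M$ fixes $(1,0)$. Then $M\varphi(a)=\varphi'(\beta(a))$ for an additive permutation $\beta(a)=\sum_\tau b_\tau a^\tau$. For $\sigma'\in S'$, the function $\beta(a)^{\sigma'}$ is thus a linear combination of the $a^\sigma$ with $\sigma\in S$. Hence $\tau S'\subseteq S$ whenever $b_\tau\neq0$.
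\end{proof}

Since the translations are transitive on points, $\Gamma_{n,q}(\K)$ is vertex-transitive exactly when $T_n^*(\K)$ is self-dual. Theorem \ref{dual} and Lemma \ref{translate} therefore give the following.

\begin{corollary}
Let $q>2$ and let $\K$ span $H_\infty$. The graph $\Gamma_{n,q}(\K)$ is vertex-transitive if and only if $\K\cong\K_S$, where $S^{-1}=\tau S$ for some $\tau\in\Aut(\F)$.
\end{corollary}

\begin{remark}
Let $q=p^6$ and let $S$ consist of the maps $a\mapsto a$, $a\mapsto a^p$ and $a\mapsto a^{p^3}$. The set $\{0,1,3\}$ is not a translate of its negative in $\mathbb{Z}_6$. So $\K_S$ and $\K_{S^{-1}}$ are inequivalent subsets of $\PG(3,q)$ whose incidence graphs are isomorphic, although their linear representations are not.
\end{remark}

\end{document}
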